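# The Inverse Problem for Quantum Uniformity Measures and the Clifford Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Gu, and Jaffe showed that a unitary lies in the $k$-th level of the Clifford hierarchy exactly when its quantum uniformity measure of order $k+1$ equals one. They conjectured that a unitary for which this measure is bounded away from zero must correlate with a $k$-th level gate. The conjecture is known for $k\le2$. We disprove it for every $k\ge3$ and every prime local dimension. For $k=3$ and odd prime dimension, we then prove the inverse theorem that replaces it. A unitary has large fourth measure if and only if it correlates, up to Clifford gates, with a cubic phase times a quadratically controlled Weyl operator whose commutator form has bounded rank. These gates lie in the fourth level. For $k\ge4$, raising the level does not help: we construct permutation gates with large measure whose correlation with every fixed level tends to zero.

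## 1. Introduction

The Clifford hierarchy $\mathcal C^{(1)}\subseteq\mathcal C^{(2)}\subseteq\cdots$ of Gottesman and Chuang [1] organizes the gates that can be implemented by gate teleportation. Bu, Gu, and Jaffe [2] interpret its levels as noncommutative phase polynomials. Their quantum uniformity measures extend the Gowers norms to operators, and a unitary $U$ lies in $\mathcal C^{(k)}$ if and only if $\|U\|_{Q^{k+1}}=1$. Aftab [3] used the underlying quantum derivatives to describe $\mathcal C^{(3)}$ through commuting families of affine symplectic maps.

The central result of classical higher order Fourier analysis is the inverse theorem: a bounded function with large Gowers norm correlates with a phase polynomial [4]. To state its proposed quantum analogue, consider $n$ qudits of prime dimension $p$ and put
$$F_k(U):=\sup_{W\in\mathcal C^{(k)}}p^{-n}\,|\operatorname{Tr}(W^*U)|.$$
One always has $F_k(U)\le\|U\|_{Q^{k+1}}$. The converse is Conjecture 9 of [2], which we state in the form given in [5].

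**Inverse conjecture at level $k$.** *For every $\delta>0$ there is $c=c(\delta,k,p)>0$, independent of $n$, such that every unitary with $\|U\|_{Q^{k+1}}\ge\delta$ satisfies $F_k(U)\ge c$.*

The case $k=1$ follows from Parseval's identity. The case $k=2$ is due to Hinsche, Bao, van Dordrecht, Eisert, Briët, and Helsen [6]. In this work, we settle all remaining cases.

### 1.1. Summary and Comparison of Results

Section 1.1.1 states our three results, and Section 1.1.2 relates them to what was known.

#### 1.1.1. Summary of Results

The conjecture fails at the first open level, for a gate built from Toffoli and doubly controlled phase gates.

**Result 1.1** (Informal Version of Theorem 3.1). For every prime $p$ there are explicit $n$-qudit gates, with $n\to\infty$, such that $\|U\|_{Q^4}\ge1/p$ and $F_3(U)\le e^{-\Omega(\sqrt n)}$.

Each derivative of these gates correlates with a Clifford gate. However, the symplectic parts of those Clifford gates are far from commuting. In odd dimension, we show that examples of this kind are the only obstruction.

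**Result 1.2** (Informal Version of Theorem 5.2). Let $p$ be odd. Then $\|U\|_{Q^4}$ is bounded away from zero if and only if $U$ correlates with a gate
$$C_1\Big(\sum_x D(x)\,|x\rangle\langle x|\otimes w\big(\tfrac12\nu(x,x)\big)\Big)C_2 .$$
Here $C_1,C_2$ are Clifford gates, $D$ is a cubic phase, $w$ denotes a Weyl operator, and $\nu$ is a symmetric bilinear map for which $[\nu(x,y),\nu(z,z')]$ has bounded partition rank. Every such gate lies in $\mathcal C^{(4)}$.

Thus, for odd $p$, the conjecture at level three becomes true when $F_3$ is replaced by $F_4$. From level four onward, no replacement of this kind exists.

**Result 1.3** (Informal Version of Theorem 4.1). For every prime $p$ there are explicit $n$-qudit permutation gates, with $n\to\infty$, such that $\|U\|_{Q^{k+1}}\ge p^{-2}$ for all $k\ge4$, while $F_\ell(U)\le e^{-\Omega(\sqrt n)}$ for every fixed $\ell$.

#### 1.1.2. Comparison of Results

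1. Bao, Briët, Castro-Silva, van Dordrecht, and Helsen [5] proved the conjecture at level three when $\delta$ is close to one. They asked for an inverse theorem valid for every $\delta>0$. Result 1.1 shows that their conclusion does not extend to that range, and Result 1.2 supplies the correct statement for odd $p$.

2. The original inverse conjecture for the Gowers norms is also false [7, 8]. That failure occurs only in small characteristic, and it is repaired by non-classical polynomials of the same degree [4]. The corresponding diagonal gates already belong to the Clifford hierarchy. Our counterexamples exist for every prime and depend on noncommutativity.

3. The structure theorems for $\mathcal C^{(3)}$ in [3, 9, 10] concern exact third-level gates, and their semi-Clifford conclusions cover at most three qudits. Result 1.2 gives a normal form on any number of qudits, assuming only a lower bound on the fourth measure.

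Two questions remain open. We prove Result 1.2 only for odd $p$, and we do not track its constants. We also do not decide whether the conjecture holds at levels $k\ge4$ for $\delta$ sufficiently close to one.

### 1.2. Related Works

Jamneshan and Ünal [11] related the quantum measures to matrix-valued uniformity functionals. Ünal [12] showed that they are norms exactly in orders two, three, and four. Recent results on the exact structure of higher levels can be found in [13, 14].

Several of our techniques have classical origins. The proof of Result 1.2 follows the scheme of linearizing, symmetrizing, and integrating used for the Gowers norms [15, 16]. It is guided by the correspondence between abelian regular affine groups and commutative radical rings [17]. Lemma 5.6 adapts a counting argument of Tao [18]. The polynomial maps into non-abelian groups that appear in Section 4 were studied by Leibman [19].

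### 1.3. Organization

Section 2 fixes notation and states the external results we use. Sections 3 and 4 construct the counterexamples, and Section 5 proves the inverse theorem. Appendix A contains two auxiliary proofs.

## 2. Preliminaries

Sections 2.1 to 2.3 are used throughout. Section 2.4 is needed only for the inverse theorem.

### 2.1. Notation

Let $p$ be prime, $\omega=e^{2\pi i/p}$, and $V=V_n=\mathbb F_p^{2n}$, with symplectic form $[(s,t),(s',t')]=t\cdot s'-s\cdot t'$. Operators on $(\mathbb C^p)^{\otimes n}$ carry the inner product $\langle A,B\rangle=p^{-n}\operatorname{Tr}(A^*B)$ and the associated norm $\|\cdot\|_2$. The symbol $\mathbb E$ denotes a uniform average.

### 2.2. Weyl Operators and the Clifford Hierarchy

Put $X^s|x\rangle=|x+s\rangle$ and $Z^t|x\rangle=\omega^{t\cdot x}|x\rangle$. The Weyl operator $w(s,t)$ is $Z^tX^s$ times a phase. For odd $p$, the phase is chosen so that $w(a)w(b)=\omega^{[a,b]/2}w(a+b)$. The Weyl operators form an orthonormal basis. As in [3], we write
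$$B_U(a):=Uw(a)U^*.$$

The level $\mathcal C^{(1)}$ consists of the Weyl operators up to phase. For $k\ge2$, we have $U\in\mathcal C^{(k)}$ if every $B_U(a)$ lies in $\mathcal C^{(k-1)}$. These levels are invariant under multiplication on either side by the Clifford group $\mathcal C^{(2)}$. A diagonal gate $|x\rangle\mapsto\omega^{h(x)}|x\rangle$ with $\deg h\le k$ lies in $\mathcal C^{(k)}$.

A Clifford gate $C$ has a symplectic part $S_C$, defined by $Cw(a)C^*\propto w(S_Ca)$. The map $C\mapsto S_C$ is a homomorphism onto $\operatorname{Sp}(V)$ with kernel $\mathcal C^{(1)}$.

**Fact 2.1** ([20]). Let $p$ be odd. Put $A_0|y\rangle=|-y\rangle$ and $A_x=w(x)A_0w(x)^*$ for $x\in V$. The $A_x$ are Hermitian Clifford gates with symplectic part $-1$, and they form an orthonormal basis. Each Clifford gate satisfies $CA_xC^*=A_{g_Cx}$, where $g_C$ is an affine bijection of $V$ with linear part $S_C$.

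### 2.3. Quantum Uniformity Measures

The quantum derivative is $\partial_aU=w(a)Uw(a)^*U^*$, and
$$\|U\|_{Q^k}^{2^k}:=\mathbb E_{a_1,\dots,a_k}\langle I,\partial_{a_k}\cdots\partial_{a_1}U\rangle .$$

**Fact 2.2** ([2]). For every unitary $U$ and every $k\ge2$,
$$\|U\|_{Q^2}^4=\mathbb E_a|\langle I,\partial_aU\rangle|^2=\sum_a|\langle w(a),U\rangle|^4,\qquad \|U\|_{Q^{k+1}}^{2^{k+1}}=\mathbb E_a\|B_U(a)\|_{Q^k}^{2^k}.$$

The last identity combines the recursion for the measures with their invariance under Weyl multiplication. We include the short proofs of two known consequences of the Weyl expansion.

**Lemma 2.3.** *For unitaries $U$ and $W$,*
$$\langle B_W(a),B_U(a)\rangle=\sum_b|\langle w(b),W^*U\rangle|^2\,\omega^{[b,a]}.\tag{2.1}$$
*The average of this function over $V$ is $|\langle W,U\rangle|^2$, and its average over any subspace is at least as large. Moreover, $F_k(U)\le\|U\|_{Q^{k+1}}$ for all $k\ge1$.*

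*Proof.* Expanding $W^*U$ in the Weyl basis gives (2.1). Its coefficients are non-negative, which gives the statements about averages. The last inequality holds for $k=1$ by Fact 2.2. For $k\ge2$, induction gives
$$F_k(U)^2\le\mathbb E_aF_{k-1}(B_U(a))\le\mathbb E_a\|B_U(a)\|_{Q^k}\le\|U\|_{Q^{k+1}}^2.\qquad∎$$

**Lemma 2.4.** *Let $C$ be a Clifford gate and $r=\operatorname{rank}(S_C-1)$. Then $|\langle I,C\rangle|^2\le p^{-r}$, and $C$ has at most $p^r$ non-zero Weyl coefficients.*

*Proof.* We have $|\langle I,C\rangle|^2=\mathbb E_a\langle w(a),B_C(a)\rangle$, and only $a\in\ker(S_C-1)$ contribute. For those $a$, the gate $C$ is an eigenvector of conjugation by $w(a)$. Its Weyl support therefore lies in one coset of $\ker(S_C-1)^\perp$. ∎

### 2.4. Additive Combinatorics

A quantity is *bounded* if it has an upper bound depending only on $p$ and on the constants in the current hypotheses, and never on $n$. We write $A\gtrsim B$ if $B/A$ is bounded. A subset is *dense* if its density is $\gtrsim1$. Two operators *correlate* if their inner product has modulus $\gtrsim1$.

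A *bounded sum* is a linear combination with boundedly many terms and bounded coefficients. An operator that correlates with a bounded sum correlates with one of its terms. For linear maps, $S\approx S'$ means that $S-S'$ has bounded rank. Every argument below has boundedly many steps, so these conventions can be composed.

The *partition rank* of a multilinear form is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary non-empty sets of variables. We call a form *negligible* if its partition rank is bounded.

**Fact 2.5.** Let $p$ be odd, and let all spaces be finite-dimensional over $\mathbb F_p$.

1. (Balog–Szemerédi–Gowers and Freiman–Ruzsa; see [15, 21].) Suppose that a map $\varphi$ on a subset of $V$ satisfies $\varphi(a)-\varphi(b)=\varphi(c)-\varphi(d)$ for $\gtrsim|V|^3$ quadruples with $a-b=c-d$. Then $\varphi$ agrees with an affine map on a dense set.
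2. (Gowers–Milićević [22].) Suppose that a map on a dense subset of $V\times V$ is the restriction of an affine map on every row and every column. Then it agrees with a bi-affine map on a dense set.
3. ([23, 24].) A multilinear form $\theta$ in boundedly many variables with $\mathbb E\,\omega^\theta\gtrsim1$ is negligible.
4. (Roth–Meshulam–Varnavides; see [21].) A dense set $Z\subseteq V$ has a dense set of *centers*. These are points $z\in Z$ such that $z\pm u\in Z$ for a dense set of $u$.
5. ([21, Section 6.4].) A dense bipartite graph on $V\times V$ has dense vertex sets, one on each side, such that any two vertices from opposite sets are joined by $\gtrsim|V|^2$ walks of length three.

A trilinear form $\theta$ satisfies
$$\mathbb E\,\omega^\theta=\mathbb E_u\,p^{-\operatorname{rank}\theta(u,\cdot,\cdot)}=\Pr_{u,x}[\theta(u,x,\cdot)=0].$$
It is therefore negligible if $\theta(u,\cdot,\cdot)$ has bounded rank for a dense set of $u$, or if $\theta(u,x,\cdot)=0$ for a dense set of pairs. Every term in a decomposition of a trilinear form has a linear factor. Hence a trilinear form is negligible exactly when it vanishes after its arguments are restricted to subspaces of bounded codimension.

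## 3. A Counterexample at the Third Level

In this section, $p$ is any prime. The symplectic parts of the gates $B_W(a)$ commute whenever $W\in\mathcal C^{(3)}$. We construct a gate whose Clifford approximations violate this condition by a large rank.

Take registers $x=(x_1,x_2,x_3,x_4)\in(\mathbb F_p^m)^4$ and $t\in\mathbb F_p^m\otimes\mathbb F_p^m$, so that $n=m^2+4m$. Put $f(x)=x_1\otimes x_2$ and $g(x)=x_3\otimes x_4$, and define
$$U_m|x,t\rangle:=\omega^{g(x)\cdot t}\,|x,t+f(x)\rangle .$$

**Theorem 3.1.** *We have $\|U_m\|_{Q^4}\ge1/p$ and $F_3(U_m)\le2p^{1-m/8}$.*

*Proof.* Write $U=U_m$, $f_a(x)=f(x+a)-f(x)$, and $g_a(x)=g(x+a)-g(x)$. Both differences are affine in $x$, so
$$K_a|x,t\rangle:=\omega^{g_a(x)\cdot t}|x,t+f_a(x)\rangle$$
is a Clifford gate. Let $D_h$ denote multiplication by $\omega^{h(x)}$. It commutes with every $K_a$.

**(1) The lower bound.** For $P=X^{(a,u)}Z^{(\alpha,\zeta)}$, direct substitution gives
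$$UPU^*=X^{(a,u)}K_aZ^{(0,\zeta)}D_{h_0-g_a\cdot f},\qquad h_0(x)=\alpha\cdot x-\zeta\cdot f(x)+g(x+a)\cdot u .$$
Here $\deg h_0\le2$, and
$$g_a\cdot f=(a_3\cdot x_1)(x_4\cdot x_2)+(x_3\cdot x_1)(a_4\cdot x_2)+(a_3\cdot x_1)(a_4\cdot x_2).$$
This polynomial has degree at most two on each level set of $(a_3\cdot x_1,\,a_4\cdot x_2)$. The indicator of a level set is an average of $p^2$ affine phases. Thus $UPU^*$ equals $p^{-2}$ times a sum of $p^4$ Clifford gates. Each has the symplectic part of a gate $K_aD_h$ with $\deg h\le2$.

It follows that an operator with overlap $\theta$ with $UPU^*$ has overlap at least $\theta/p^2$ with one of these Clifford gates. In particular, $F_2(UPU^*)\ge p^{-2}$. Fact 2.2 and Lemma 2.3 now give $\|U\|_{Q^4}^{16}\ge p^{-16}$.

**(2) The commutators.** We have $K_aK_{a'}=D_hK_{a'}K_a$, where $h=g_a\cdot f_{a'}-g_{a'}\cdot f_a$. On the subspace $x_1=x_3=0$, the quadratic part of $h$ is
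$$\gamma(a,a')\;x_2\cdot x_4,\qquad\gamma(a,a'):=a_3\cdot a_1'-a_3'\cdot a_1 .$$
The rank of $S_{D_h}-1$ equals the rank of the polar form of $h$. It is therefore at least $2m$ whenever $\gamma(a,a')\ne0$.

**(3) The upper bound.** Let $W\in\mathcal C^{(3)}$ and $\eta=|\langle W,U\rangle|>0$. By Lemma 2.3, a proportion at least $\eta^2/2$ of the operators $P$ satisfy $|\langle WPW^*,UPU^*\rangle|\ge\eta^2/2$. Call these operators good. By step (1) and Lemma 2.4, for good $P$ the symplectic part of $WPW^*$ differs from that of some $K_aD_h$ by rank at most
$$r:=2\log_p(2p^2/\eta^2).$$

The symplectic parts of the gates $WPW^*$ commute. For any two good operators, the commutator in step (2) therefore satisfies $\operatorname{rank}(S_{D_h}-1)\le4r$.

If $r<m/2$, then $\gamma$ vanishes on all pairs of good operators. Their labels $(a_1,a_3)$ then lie in an isotropic subspace of $\mathbb F_p^{2m}$, so $\eta^2/2\le p^{-m}$. If $r\ge m/2$, then $\eta^2\le2p^{2-m/4}$. Both cases give the stated bound. ∎

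## 4. Counterexamples at the Higher Levels

Again $p$ is any prime. We now exploit the fact that $\mathcal C^{(3)}$ is not a group. We construct a gate whose derivatives are structured in the directions of a quadric, and unstructured along another level set of the same quadratic form. Section 4.1 gives the construction, Sections 4.2 and 4.3 treat the two kinds of directions, and Section 4.4 combines them.

### 4.1. The Construction

On $Y=\mathbb F_p^{2m}$, put $q(y)=\sum_{i=1}^my_iy_{m+i}$ and $\beta(y,y')=q(y+y')-q(y)-q(y')$. On $E=\mathbb F_p\oplus Y\oplus\mathbb F_p$, define linear maps
$$L_c(y)(t_0,t_1,t_2)=(t_0,\;t_1+t_0y,\;t_2+\beta(y,t_1)+ct_0),\qquad A(\xi)(t_0,t_1,t_2)=(t_0+\xi t_2,\;t_1,\;t_2),$$
where $c,\xi\in\mathbb F_p$. Set $L(y)=L_{q(y)}(y)$. Then $L(y)L(y')=L(y+y')$. With $e=(1,0,0)$ and $\epsilon(t_0,t_1,t_2)=t_2$, we have
$$A(\xi)=1+\xi\,e\,\epsilon,\qquad\epsilon(L(y)e)=q(y).\tag{4.1}$$

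Take registers $x\in\mathbb F_p^m$, $y\in Y$, and $t=(t^1,\dots,t^m)\in E^m$, so that $n=2m^2+5m$. Let $\mathbf L$ be the permutation gate that applies $L(y)$ to each $t^j$. Let $\mathbf A$ apply $A(x_j)$ to $t^j$ for each $j$. Define $U_m':=\mathbf A\mathbf L$.

**Theorem 4.1.** *For all $k\ge4$ and $\ell\ge2$,*
$$\|U_m'\|_{Q^{k+1}}\ge p^{-2},\qquad F_\ell(U_m')^2\le2p\,\exp\!\Big(-\frac{m}{2^\ell p^{\ell+2}}\Big).$$

For the rest of this section, write $U=U_m'$ and $P=X^{(b,a,u)}Z^{(\alpha,\alpha',\zeta)}$. Letting $L$ act on each component of $E^m$, we have
$$\mathbf LP\mathbf L^*|x,y,t\rangle=\omega^{\alpha\cdot x+\alpha'\cdot y+\zeta\cdot L(-y)t}\,|x+b,\;y+a,\;L(a)t+L(y+a)u\rangle.\tag{4.2}$$

### 4.2. Structured Directions

**Proposition 4.2.** *If $q(a)=0$, then $F_3(UPU^*)\ge p^{-2}$.*

*Proof.* On the set where $q(y)=c$ and $q(y+a)=c'$, we may replace $L(-y)$ and $L(y+a)$ in (4.2) by $L_c(-y)$ and $L_{c'}(y+a)$. These are affine in $y$. The indicator of that set is an average of $p^2$ quadratic phases. Hence $\mathbf LP\mathbf L^*$ equals $p^{-2}$ times a sum of $p^4$ Clifford gates of the form
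$$K|x,y,t\rangle=\omega^{h(x,y,t)}|x+b,\;y+a,\;L(a)t+r(y)\rangle .$$
Here $r$ is affine and $\deg h\le2$. Each quadratic monomial of $h$ involves either two coordinates of $y$, or one of $y$ and one of $t$. It suffices to prove that $\mathbf AK\mathbf A^*\in\mathcal C^{(3)}$.

Consider the commuting operators $Z$ on $x_j$, $Z$ on $t_2^j$, and $X$ on $t_0^j$, for $1\le j\le m$. In their joint eigenspaces, $\mathbf A$ acts by $\omega$ raised to a cubic polynomial in the exponents of their eigenvalues. Conjugation by $K$ has the following effect, up to scalars and $Z$-type operators on $y$:

- The operator $Z$ on $x_j$ is unchanged.
- The operator $Z$ on $t_2^j$ becomes multiplication by $\omega^{\epsilon(L(-a)t^j)}$.
- The operator $X$ on $t_0^j$ becomes translation of $t^j$ by $L(a)e$.

Since $q(\pm a)=0$, equation (4.1) shows that the conjugated operators commute with the original ones. A single Clifford gate therefore conjugates both families to $Z$-type operators times powers of $\omega$. It conjugates $\mathbf A\,(K\mathbf A^*K^*)$ to a diagonal gate with a cubic polynomial phase. Thus this product lies in $\mathcal C^{(3)}$, and so does its product with $K$. ∎

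### 4.3. Unstructured Directions

For a map $\phi$ from $\mathbb F_p$ to a group, put $\Delta_h\phi(\xi)=\phi(\xi+h)\phi(\xi)^{-1}$. We call $\phi$ *polynomial* if, for some $k$, all of its $k$-fold derivatives are identically one.

**Lemma 4.3.** *If $\phi:\mathbb F_p\to\operatorname{SL}_2(\mathbb F_p)$ is polynomial, then $\phi(\xi)^{-1}v$ is independent of $\xi$ for some $v\ne0$.*

*Proof.* We induct on $k$. For $k=1$, the map is constant. In general, let $\mathcal W$ be the two-dimensional space of functions $\xi\mapsto\phi(\xi)^{-1}v$, and let $\mathcal W_h$ be its translate by $h$. The induction hypothesis for $\Delta_h\phi$ says that $\mathcal W\cap\mathcal W_h\ne0$. The planes $\mathcal W_h$ thus meet pairwise. Consequently, they either have a common non-zero vector or span a three-dimensional space $\Sigma$.

Translation by one is unipotent, and its fixed vectors are the constant functions. If the common intersection is non-zero, it is invariant under translation and so contains a non-zero constant. This is the desired conclusion.

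Suppose that the common intersection is zero. The translates of a linear form defining $\mathcal W$ then span $\Sigma^*$, so translation acts on $\Sigma$ as a single Jordan block. It follows that $p\ge3$ and $\Sigma=\operatorname{span}(f,f',f'')$, where $f=f_0+f_1\xi+f_2\xi^2$ is a vector-valued polynomial with $f_2\ne0$.

The plane $\mathcal W$ does not contain the constant $f''$, so it has a basis $f+\lambda f''$, $f'+\lambda'f''$. Replacing $f$ by $f+\lambda f''+\lambda'(f'+\lambda'f'')$, we may assume that $\mathcal W=\operatorname{span}(f,f')$. Since $\det\phi=1$, the function
$$\det(f,f')=\det(f_0,f_1)+2\xi\det(f_0,f_2)+\xi^2\det(f_1,f_2)$$
is a non-zero constant. This forces $f_2=0$, a contradiction. ∎

**Proposition 4.4.** *If $q(a)=1$, then $\|UPU^*\|_{Q^k}^{2^k}\le(1-p^{-k-2})^m$ for every $k\ge1$.*

*Proof.* Say that a gate has *type* $(\phi_1,\dots,\phi_m)$, where $\phi_j:\mathbb F_p\to\operatorname{GL}(E)$, if it sends each $|x,y,t\rangle$ to a phase times
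$$\big|x+b',\;y+a',\;(\phi_j(x_j)t^j+r_j(x,y))_j\big\rangle$$
for some constants $b',a'$ and functions $r_j$. Counting fixed points bounds the modulus of its normalized trace by $\prod_j\mathbb E_\xi\,p^{-\operatorname{rank}(\phi_j(\xi)-1)}$.

Differentiate such a gate in a direction that shifts $x$ by $h$. The result has the same form, with $\phi_j$ replaced by a translate of $\Delta_{-h_j}\phi_j$. The coordinates of a uniformly random $h$ are independent. Hence the $2^k$-th power of the $Q^k$ measure of the gate is at most
$$\prod_{j=1}^m\mathbb E_{\xi,h_1,\dots,h_k\in\mathbb F_p}\;p^{-\operatorname{rank}(\Delta_{h_k}\cdots\Delta_{h_1}\phi_j(\xi)-1)} .$$
If $\phi_j$ is not polynomial, the $j$-th factor is at most $1-p^{-k-1}(1-p^{-1})\le1-p^{-k-2}$.

By (4.2), the gate $UPU^*$ has type
$$\phi_j(\xi)=A(\xi+b_j)A'(-\xi)L(a),\qquad A'(\xi):=L(a)A(\xi)L(-a).$$
The constant right factor does not affect derivatives. By (4.1), $A(\xi)$ and $A'(\xi)$ preserve the plane with basis $e,L(a)e$. They act there as $\begin{pmatrix}1&\xi\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\\xi&1\end{pmatrix}$.

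Suppose that $A'(\xi)A(-\xi-b_j)(v_1,v_2)^T$ is constant. Its first coordinate gives $v_2=0$, and its second then gives $v_1=0$. By Lemma 4.3, no $\phi_j$ is polynomial. ∎

### 4.4. Proof of Theorem 4.1

A proportion at least $1/p$ of the vectors $a$ satisfy $q(a)=0$. For $k\ge4$, Proposition 4.2, Lemma 2.3, and Fact 2.2 give $\|U\|_{Q^{k+1}}^{2^{k+1}}\ge p^{-1}(p^{-2})^{2^k}$. This implies the first inequality.

Now let $W\in\mathcal C^{(\ell)}$ and $\eta=|\langle W,U\rangle|$. Consider
$$\Lambda:=\mathbb E_P\,\mathbf 1_{q(a)=1}\,\langle WPW^*,UPU^*\rangle .$$
Expand the indicator as $p^{-1}\sum_{j\in\mathbb F_p}\omega^{j(q(a)-1)}$. The term $j=0$ contributes $\eta^2/p$. For $j\ne0$, all Fourier coefficients of $\omega^{jq}$ have modulus $p^{-m}$. The coefficients in (2.1) sum to one, so $|\Lambda|\ge\eta^2/p-p^{-m}$.

On the other hand, $WPW^*\in\mathcal C^{(\ell-1)}$. Lemma 2.3 and Proposition 4.4 give $|\Lambda|\le(1-p^{-\ell-2})^{m/2^\ell}$. Comparing the two bounds proves the second inequality. ∎

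## 5. The Inverse Theorem for the Fourth Measure

Throughout this section, $p$ is odd. Section 5.1 collects general lemmas. Section 5.2 extracts a symmetry from the affine maps of Clifford gates that correlate with $B_U$. Section 5.3 converts that symmetry into a trilinear form, and Section 5.4 puts the form in triangular shape. Section 5.5 integrates it to a gate.

**Definition 5.1.** Let $0\le m\le n$, $\mathsf X=\mathbb F_p^m$, and $T=V_{n-m}$. A *cubic phase* is a map $D:\mathsf X\to U(1)$ such that each ratio $D(x+s)/D(x)$ is a constant times $\omega^{\theta_s(x)}$ with $\deg\theta_s\le2$. Given a cubic phase and a symmetric bilinear map $\nu:\mathsf X\times\mathsf X\to T$, set
$$v(x)=\tfrac12\nu(x,x),\qquad\Gamma_{D,\nu}:=\sum_{x\in\mathsf X}D(x)\,|x\rangle\langle x|\otimes w(v(x)).$$
The *defect* of $\Gamma_{D,\nu}$ is the partition rank of the form $[\nu(x,y),\nu(z,z')]$.

**Theorem 5.2.** *Let $p$ be an odd prime, and let $U$ be a unitary on any number of qudits.*

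1. *For every $\delta>0$ there are $r=r(\delta,p)$ and $c=c(\delta,p)>0$ with the following property. If $\|U\|_{Q^4}\ge\delta$, then $|\langle C_1\Gamma_{D,\nu}C_2,U\rangle|\ge c$ for some Clifford gates $C_1,C_2$ and some $\Gamma_{D,\nu}$ of defect at most $r$.*
2. *Conversely, such a correlation implies $\|U\|_{Q^4}\ge\delta'(c,r,p)>0$.*
3. *Every gate $C_1\Gamma_{D,\nu}C_2$ lies in $\mathcal C^{(4)}$.*

### 5.1. General Results

We abbreviate $B_U(a)$ to $B_a$.

**Lemma 5.3.**

1. *Suppose that $B_a$ correlates with a unitary $Y_a$ for all $a$ in a dense set $G$. Then $B_{a-a'}$ correlates with $Y_aY_{a'}^*$ for a dense set of pairs in $G^2$. Likewise, $B_{a'-a}$ correlates with $Y_a^*Y_{a'}$ for a dense set of pairs.*
2. *The symplectic parts of the Clifford gates that correlate with a given unitary lie in boundedly many balls of bounded radius in the rank metric.*

*Proof.* Suppose that unit vectors $\xi_i$ all have overlap at least $\eta$ with one unit vector. After adjusting their phases, Cauchy–Schwarz gives
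$$\mathbb E_{i,j}|\langle\xi_i,\xi_j\rangle|\ge\eta^2.\tag{5.1}$$
For (1), apply this to the vectors $B_a^*Y_a$ and to the vectors $Y_aB_a^*$, all of which correlate with $I$. For (2), note that (5.1) allows at most $2/\eta^2$ vectors with pairwise overlaps below $\eta^2/2$. Take a maximal such family of Clifford gates and apply Lemma 2.4. ∎

The next two lemmas are proved in Appendix A. The first is a qualitative form, for odd $p$, of the inverse theorem of [6].

**Lemma 5.4.** *If $B_a$ correlates with a Weyl operator for a dense set of $a$, then $U$ correlates with a Clifford gate. In particular, this conclusion holds if $\|U\|_{Q^3}\gtrsim1$.*

**Lemma 5.5.** *A set $Z\subseteq V$ of density at least $\alpha$ contains a point $z$ such that $|Z\cap(z+V')|\ge c(\alpha,r,p)|V|$ for every $r$ and every subspace $V'$ of codimension $r$. Here $c(\alpha,r,p)>0$.*

An *approximating family* for $U$ is a family of Clifford gates $(C_a)_{a\in G}$ such that $G$ is dense and $C_a$ correlates with $B_a$. We write $S_a$ and $g_a$ for the symplectic and affine maps of $C_a$. Restricting to a dense subset of $G$ gives another approximating family.

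### 5.2. Affine Data

We first remove the eigenvalue $-1$. This will bound the coefficients of $C_a^*C_{a'}$ in the basis $(A_x)$.

**Lemma 5.6.** *After restricting an approximating family to a dense subset, $\dim\ker(1+S_a^{-1}S_{a'})$ is bounded for all $a,a'\in G$.*

*Proof.* Work in the group $V\times\operatorname{Sp}(V)$, and put $\gamma_a=(a,S_a)$. Write $(b,S)\approx(b',S')$ if $b=b'$ and $S\approx S'$. This relation respects products and inverses. Call a set *thin* if its fiber over each $b\in V$ lies in boundedly many balls of bounded radius.

We use the following counting principle. Fix a thin set and a bounded integer $k$. Consider the elements that equal, up to $\approx$, a product of $k$ members of that set for $\gtrsim|V|^{k-1}$ choices of the first coordinates of the factors. These elements again form a thin set.

Indeed, over a fixed $b$ there are $O(|V|^{k-1})$ choices of first coordinates and balls for the factors. Each choice determines the product up to bounded rank. Sufficiently separated elements therefore use disjoint sets of choices, and so there are boundedly many of them.

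**(1) Quotients form a thin set.** Let $\mathcal L$ consist of the pairs $(b,S_C)$ for which $C$ correlates with $B_b$, with the threshold supplied by Lemma 5.3(1). It is thin by Lemma 5.3(2). The symmetric relation $\gamma_a^{-1}\gamma_{a'}\in\mathcal L$ defines a dense graph on $G$.

By Fact 2.5(5), there is a dense set $G_1\subseteq G$ in which any two points are joined by $\gtrsim|V|^5$ walks of length six in this graph. The counting principle shows that $\{\gamma_a^{-1}\gamma_{a'}:a,a'\in G_1\}$ is thin.

**(2) Short words form a thin set.** Call $x$ *popular* if $x\approx\gamma_e\gamma_{e'}^{-1}$ for $\gtrsim|V|$ pairs in $G_1^2$. A dense set of pairs in $G_1^2$ has $\gamma_a\gamma_{a'}^{-1}\in\mathcal L$. These quotients lie in $O(|V|)$ balls, so at least half of the pairs give popular quotients. We may therefore fix $a_0\in G_1$ such that $x_a:=\gamma_a\gamma_{a_0}^{-1}$ is popular for a dense set of $a$. Inverses of popular elements are popular.

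If $y$ is a product of $k$ popular elements, then
$$\gamma_{a_0}^{-1}y\gamma_{a_0}\approx(\gamma_{a_0}^{-1}\gamma_{e_1})(\gamma_{e_1'}^{-1}\gamma_{e_2})\cdots(\gamma_{e_k'}^{-1}\gamma_{a_0})$$
for $\gtrsim|V|^k$ choices of the first coordinates of the $k+1$ factors. Hence the words of bounded length in the $x_a^{\pm1}$ form a thin set.

**(3) Quotients have order dividing $p$, up to bounded rank.** Choose a bounded set $F$ of words representing, up to $\approx$, all words of length at most eight with first coordinate zero. By step (2) and the pigeonhole principle, we can restrict $a$ to a dense set on which $x_afx_a^{-1}$ is constant up to $\approx$ for every $f\in F$.

Fix $a_1$ in this set and put $y_a=x_{a_1}^{-1}x_a$. Then $y_a$ commutes with $F$ up to $\approx$. The word $y_a^p$ has first coordinate zero, so a further restriction gives $y_a^p\approx y_{a'}^p$ for all $a,a'$.

The commutator $f$ of $y_a$ and $y_{a'}$ is represented in $F$. It therefore commutes with both up to $\approx$. The usual identities for central commutators give $f^p\approx y_a^py_{a'}y_a^{-p}y_{a'}^{-1}\approx1$. Since $p$ is odd, they also give
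$$(y_a^{-1}y_{a'})^p\approx y_a^{-p}y_{a'}^p\,f^{\pm p(p-1)/2}\approx1 .$$
The element $y_a^{-1}y_{a'}$ is conjugate to $\gamma_a^{-1}\gamma_{a'}$. Thus $(S_a^{-1}S_{a'})^p-1$ has bounded rank. It acts as $-2$ on $\ker(1+S_a^{-1}S_{a'})$, so this kernel has bounded dimension. ∎

**Proposition 5.7.** *For every approximating family, there is a dense set $\mathcal D\subseteq V\times V$ and there are maps $h_z\in\{g_a:a\in G\}$, indexed by the points occurring in $\mathcal D$, such that*
$$h_z(z')=h_{z'}(z)\qquad\text{for all }(z,z')\in\mathcal D .$$

*Proof.* Restrict $G$ as in Lemma 5.6, and choose phases so that $\langle B_a,C_a\rangle\ge c\gtrsim1$.

**(1) A positive quantity.** Define an operator on matrices by $\mathcal TY=\mathbb E_{b\in G}B_b^*YC_b$, and put $E_a=B_a^*C_a$. Then $\mathcal TI=\mathbb E_{a\in G}E_a$ and $\langle I,\mathcal TI\rangle\ge c$. By convexity,
$$\mathbb E_{a\in G}\|\mathcal T^*E_a\|_2^2\ge\|\mathcal T^*\mathcal TI\|_2^2\ge\|\mathcal TI\|_2^4\ge c^4.\tag{5.2}$$
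Expand the square, using $B_b^*B_{b'}=\omega^{-[b,b']/2}B_{b'-b}$ and $B_aB_dB_a^*=\omega^{[a,d]}B_d$. This gives
$$\|\mathcal T^*E_a\|_2^2=\mathbb E_{d\in V}\,\omega^{[a,d]}\langle C_aY_dC_a^*,B_d\rangle,\qquad Y_d:=\frac{|V|}{|G|^2}\sum_{\substack{b,b'\in G\\b'-b=d}}\omega^{[b,b']/2}C_b^*C_{b'} .$$

**(2) Passage to phase space.** In $L^2(V)$ with the uniform probability measure, put
$$\xi_x(d)=\operatorname{Tr}(Y_dA_x),\qquad e_y(d)=\operatorname{Tr}(B_dA_y),\qquad\chi_a(d)=\omega^{[a,d]} .$$
Both $(B_d)$ and $(A_y)$ are orthonormal bases, so the $e_y$ are orthonormal. Lemma 2.4 gives $|\operatorname{Tr}(C_b^*C_{b'}A_x)|^2\le|\ker(1+S_b^{-1}S_{b'})|$. The functions $\xi_x$ are therefore pointwise bounded.

By Fact 2.1, the last identity in step (1) becomes
$$\|\mathcal T^*E_a\|_2^2=\mathbb E_{x\in V}\langle\xi_x,\chi_ae_{g_ax}\rangle .$$
In view of (5.2), there is a dense set $\Omega\subseteq G\times V$ on which $|\langle\xi_x,\chi_ae_{g_ax}\rangle|\gtrsim1$.

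For fixed $x$ and $y$, Parseval's identity shows that $\sum_a|\langle\xi_x,\chi_ae_y\rangle|^2=\mathbb E_d|\xi_x(d)e_y(d)|^2$ is bounded. Consequently,
$$\#\{a:(a,x)\in\Omega,\ g_ax=y\}\ \text{ is bounded.}\tag{5.3}$$

**(3) An approximate group law.** Apply (5.1) to the vectors $\chi_ae_{g_ax}$ with $x$ fixed. We obtain a dense set of triples $(a,a',x)$ with $(a,x)\in\Omega$ and
$$|\langle\chi_{a-a'}e_{g_ax},\,e_{g_{a'}x}\rangle|\gtrsim1 .$$
Replace the variable $x$ by $y=g_ax$. Fix a value $y_0$ that leaves a dense set of pairs $(a,a')$, and put $q(a)=g_a^{-1}y_0$.

By (5.3), $q$ has bounded fibers on the remaining values of $a$. By Bessel's inequality, $g_{a'}q(a)$ belongs to a set of bounded size depending only on $a'-a$. Choose one element at random from each fiber of $q$, and one from each of these sets. This yields a function $r$ and a dense set $\mathcal P$ of pairs such that $q$ is injective on their first coordinates and
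$$g_{a'}q(a)=r(a'-a)\qquad\text{for }(a,a')\in\mathcal P .$$

**(4) Symmetrization.** By Cauchy–Schwarz, there are $\gtrsim|V|^3$ choices of $(a,a'),(b,b')\in\mathcal P$ with $a'-a=b'-b$. Fix a most frequent value $s$ of $a'+b=a+b'$. Then
$$g_{s-b}\,q(a)=g_{s-a}\,q(b)$$
for a dense set of pairs $(a,b)$. Set $h_{q(a)}=g_{s-a}$. Since $q$ is injective, this is well defined and the pairs $(q(a),q(b))$ form a dense set. ∎

### 5.3. Trilinear Models

A trilinear form $\tau$ on $V$ determines a bilinear map $\mu$ and a four-linear form $\rho$ by
$$\tau(x,y,z)=[\mu(x,y),z],\qquad\rho(x,y,z,z')=[\mu(x,y),\mu(z,z')].$$

**Definition 5.8.** A *model* of an approximating family is a symmetric trilinear form $\tau$, together with $a_0\in G$ and $x_0\in V$, satisfying two conditions.

- **(M1)** The form $\rho$ is negligible.
- **(M2)** Every subspace of bounded codimension contains a dense set of vectors $u$ for which some $a\in G$ satisfies
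$$u=g_ax_0-g_{a_0}x_0,\qquad S_aS_{a_0}^{-1}\approx1+\mu(u,\cdot).\tag{5.4}$$

The density in (M2) may depend on the codimension.

**Remark 5.9.** Suppose that $\tau$ is changed by a negligible form. Then $\mu(u,x)$ changes by boundedly many terms of the forms $\ell(u)Mx$, $\ell(x)Mu$, and $\beta(u,x)e$. Here $\ell$ and $\beta$ are scalar forms, $M$ is linear, and $e\in V$. Thus $\rho$ changes by a negligible form. Also, $\mu(u,\cdot)$ changes by bounded rank for all $u$ in a subspace of bounded codimension. Both (M1) and (M2) are therefore preserved.

**Proposition 5.10.** *Every approximating family has a model.*

*Proof.* **(1) A bi-affine map.** The function $h_z(z')=h_{z'}(z)$ of Proposition 5.7 is affine in each variable. By Fact 2.5(2), it agrees with a bi-affine map on a dense set $\mathcal D'$. Let $\mu_0$ be the bilinear part of that map. Repeatedly deleting sparse rows and columns, we may assume that every non-empty row and column of $\mathcal D'$ is dense.

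Let $Z$ and $Z'$ be the two projections of $\mathcal D'$, and let $H_z$ be the linear part of $h_z$. Affine maps that agree on a dense set have linear parts differing by bounded rank. Hence
$$H_z-H_{\tilde z}\approx\mu_0(z-\tilde z,\cdot)\quad(z,\tilde z\in Z),\qquad H_z-H_{\tilde z}\approx\mu_0(\cdot,z-\tilde z)\quad(z,\tilde z\in Z').\tag{5.5}$$

**(2) Base points.** Choose a center $z_1$ of $Z'$, and put $Z_1=\{z:(z,z_1)\in\mathcal D'\}$. Apply Lemma 5.5 to the dense set of centers of $Z_1$ to obtain a point $z_0$. Define
$$\mu(u,x)=\mu_0(H_{z_1}^{-1}u,\,H_{z_0}^{-1}x).$$
For $z\in Z_1$, the vector $u=H_{z_1}(z-z_0)$ satisfies
$$u=h_{z_1}(z)-h_{z_1}(z_0)=h_z(z_1)-h_{z_0}(z_1),\qquad H_zH_{z_0}^{-1}\approx1+\mu(u,\cdot).$$
By the choice of $z_0$, condition (M2) holds with $x_0=z_1$ and $g_{a_0}=h_{z_0}$.

**(3) Symmetry.** Since $z_0$ is a center of $Z_1$, for a dense set of $u$ both maps $1\pm\mu(u,\cdot)$ are within bounded rank of symplectic maps. Subtract and add the two resulting conditions. For these $u$, both bilinear forms
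$$\tau(u,x,y)-\tau(u,y,x),\qquad\rho(u,x,u,y)\tag{5.6}$$
have bounded rank in $(x,y)$. The first is therefore a negligible trilinear form.

The point $z_1$ is a center of $Z'$, so the second half of (5.5) gives the same conclusion for the maps $1\pm\mu(\cdot,x)$. Thus $\tau(u,x,y)-\tau(y,x,u)$ is also negligible. It follows that $\tau$ is symmetric on a subspace $V'$ of bounded codimension.

**(4) The form $\rho$.** Put $\sigma(u,u',x,y)=\rho(u,x,u',y)+\rho(u',x,u,y)$. From (5.6), we have $\mathbb E\,\omega^{\rho(u,x,u,y)}\gtrsim1$. For fixed $x$ and $y$, squaring the quadratic exponential sum gives
$$\big|\mathbb E_u\,\omega^{\rho(u,x,u,y)}\big|^2\le\mathbb E_{u,u'}\,\omega^{\sigma(u,u',x,y)} .$$
So $\sigma$ is negligible by Fact 2.5(3).

Now compose each argument of $\tau$ with a fixed projection onto $V'$. The new form is symmetric. By Remark 5.9, it satisfies (M2) and its form $\sigma$ is still negligible. For symmetric $\mu$,
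$$2\rho(x,y,z,z')=\sigma(y,z,x,z')+\sigma(y,z',x,z)-\sigma(z,z',x,y).$$
This proves (M1). ∎

### 5.4. Triangular Forms

Let $R\subseteq V$ be isotropic and put $J=R^\perp$. A symmetric form $\tau$ is *triangular for $R$* if
$$\tau(R,V,V)=0,\qquad\tau(J,J,V)=0.\tag{5.7}$$
In that case, $\mu(V,V)\subseteq J$, $\mu(V,J)\subseteq R$, and $\mu(V,R)=0$.

Suppose that (5.7) holds for all arguments in a subspace $V'$ of bounded codimension. Choose a complement to $V'$ adapted to the flag $R\subseteq J\subseteq V$. The resulting projection $\pi$ onto $V'$ satisfies $\pi R\subseteq R$ and $\pi J\subseteq J$. Then $\tau(\pi\cdot,\pi\cdot,\pi\cdot)$ is triangular and differs from $\tau$ by a negligible form. We call this operation *projecting* $\tau$.

**Proposition 5.11.** *If $\tau$ is symmetric and $\rho$ is negligible, then $\tau$ differs from a triangular form by a negligible form.*

*Proof.* **(1) Regularization.** Write
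$$\rho(x,y,z,z')=\sum_{i,j\le d}\Big(c_{ij}\beta_i(x,y)\beta_j(z,z')+c'_{ij}\beta_i(x,z)\beta_j(y,z')+c''_{ij}\beta_i(y,z)\beta_j(x,z')\Big)+\rho_1 .$$
Here the $\beta_i$ are linearly independent bilinear forms, and $\rho_1$ is a sum of $L$ terms that each have a linear factor. Both $d$ and $L$ are bounded.

Suppose that a non-zero combination of the $\beta_i$ has rank at most $4d+2L$. Make it a basis element and expand it into products of linear forms. This lowers $d$ by one and keeps $L$ bounded. After boundedly many repetitions, every non-zero combination has rank greater than $4d+2L$.

Let $V'$ be the common kernel of the linear factors in $\rho_1$, and put
$$\mathcal Y=\{(z,z')\in V'\times V':\ \mu(z,z')\in V',\ \beta_i(z,z')=0\text{ for all }i\}.$$
For each $z\in V'$, these are boundedly many linear conditions on $z'$. Hence $\mathcal Y$ is dense. Let $K$ be the span of $\mu(\mathcal Y)$.

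**(2) We show that $\tau(K,K,V')=0$.** Fix $(z,z')\in\mathcal Y$ and put $t=\mu(z,z')$. The symmetry of $\tau$ gives
$$\rho(x,y,t,u)=-\tau(\mu(x,y),t,u)=\rho(z,z',\mu(x,y),u).\tag{5.8}$$
Fix $x\in V'$ and regard both ends as bilinear forms in $(y,u)\in V\times V$. The left side equals
$$\sum_j\Big(\sum_ic'_{ij}\beta_i(x,t)\Big)\beta_j(y,u)$$
plus a form of rank at most $2d+L$. The right side has rank at most $2d+L$, because $z,z'\in V'$ and every $\beta_i(z,z')$ vanishes.

By step (1), $\sum_ic'_{ij}\beta_i(x,t)=0$ for all $j$ and all $x\in V'$. Exchanging the roles of $x$ and $y$ gives $\sum_ic''_{ij}\beta_i(y,t)=0$ for all $y\in V'$. If $(x,y)\in\mathcal Y$ and $u\in V'$, all parts of the decomposition of $\rho(x,y,t,u)$ now vanish. The claim follows from (5.8).

**(3) The flag.** We have $\tau(x,y,K^\perp)=0$ for all $(x,y)\in\mathcal Y$. The restriction of $\tau$ to $V\times V\times K^\perp$ is therefore negligible. Shrinking $V'$ by bounded codimension, with $K$ fixed, we may assume that $\tau(V',V',K^\perp\cap V')=0$.

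Put $R=K\cap K^\perp$, so that $J=K+K^\perp$. The subspace $J'=(K\cap V')+(K^\perp\cap V')$ has bounded codimension in $J$, and
$$\tau(R\cap V',V',V')=0,\qquad\tau(J',J',V')=0 .$$
Choose $V''\subseteq V'$ of bounded codimension with $V''\cap J\subseteq J'$. Then (5.7) holds on $V''$, and projecting $\tau$ finishes the proof. ∎

### 5.5. Proof of Theorem 5.2

We begin with an observation about the defect. For $s\in\mathsf X$, put
$$\kappa_s(x):=[v(x+s),v(x)]=\tfrac12[\nu(s,x),\nu(x,x)]+[v(s),v(x)].$$
This polynomial has degree at most three. Suppose that the defect is at most $r$, and substitute $(s,x,x,x)$ into a decomposition with $r$ terms. Each term has either a factor that is a linear form in $s$ alone, or a factor that is linear in $x$. Hence there is a subspace $\mathsf X_0$ of codimension at most $r$ with the following property.

> (∗) For $s\in\mathsf X_0$, the polynomial $\kappa_s$ has degree at most two on every coset of some subspace of codimension at most $r$.

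*Proof of (1).* By Fact 2.2, $\|B_a\|_{Q^3}\gtrsim1$ for a dense set of $a$. Applying Lemma 5.4 to these unitaries gives an approximating family for $U$. We simplify the family in three steps, taking a new model each time.

**Step 1: the control register.** By Propositions 5.10 and 5.11 and Remark 5.9, the family has a model that is triangular for some $R$. Let $\mathcal N_R$ be the group of symplectic maps acting trivially on $R$ and on $J/R$.

For $u$ as in (5.4), put $N=\mu(u,\cdot)$. Then $N^3=0$ and $[Nx,y]=-[x,Ny]$. The map $1+N$ is within bounded rank of a symplectic map, so the form $[Nx,Ny]=-[N^2x,y]$ has bounded rank. Therefore
$$S_aS_{a_0}^{-1}\approx1+N+\tfrac12N^2\in\mathcal N_R$$
for a dense set of $a$.

By Lemma 5.3(1), for a dense set of pairs from this set, $B_{a-a'}$ correlates with $C_aC_{a'}^*$. The symplectic part of this product is within bounded rank of $\mathcal N_R$. By Lemma 2.4, the product is a bounded sum of Clifford gates with symplectic parts in $\mathcal N_R$. Thus $U$ has an approximating family with all $S_a\in\mathcal N_R$.

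Replace $U$ by $C_1^*U$ for a suitable Clifford gate $C_1$, so that $R$ labels the $Z$-type operators on the first $m$ qudits. Then $V/J=\mathsf X$ and $J/R=T$. Up to phase, the Clifford gates with symplectic part in $\mathcal N_R$ are
$$|x\rangle\otimes\psi\longmapsto\omega^{\theta(x)}|x+s\rangle\otimes w(Mx+t)\psi,\qquad\deg\theta\le2,\quad M:\mathsf X\to T\text{ linear}.\tag{5.9}$$
Indeed, $M$ is the map $V/J\to J/R$ induced by $S-1$. When $M=0$, the map $S$ is determined by the symmetric form $[(S-1)x,y]$ on $\mathsf X$, which is the polar form of $\theta$.

The parameters $s$ and $M$ are additive under products. The affine map of the gate (5.9) acts on $V/J$ as translation by $s$.

**Step 2: the controlled Weyl operator.** Take a model of the new family. By (5.4), for a dense set of $u$ the form $\tau(u,\cdot,\cdot)$ has bounded rank on $R\times V$ and on $J\times J$. Hence $\tau$ is negligible on $V\times R\times V$ and on $V\times J\times J$. After projecting, it is triangular for the same $R$.

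The product $\mu$ now induces a symmetric bilinear map $\nu:\mathsf X\times\mathsf X\to T$. By (M1), the gate $\Gamma:=\Gamma_{1,\nu}$ has bounded defect. In (5.4), the image of $u$ in $\mathsf X$ is $s_a-s_{a_0}$. Apply (M2) to the preimage of $\mathsf X_0$. For a dense set of $a$, we obtain
$$s_a-s_{a_0}\in\mathsf X_0,\qquad M_a-M_{a_0}\approx\nu(s_a-s_{a_0},\cdot).$$

By Lemma 5.3(1), for a dense set of $b$ the operator $B_b$ correlates with a gate $C$ of the form (5.9) with $s\in\mathsf X_0$ and $M\approx\nu(s,\cdot)$. The affine map
$$e(x)=Mx+t+v(x)-v(x+s)$$
then has bounded rank. The Weyl relations give
$$\Gamma^*C\Gamma\,(|x\rangle\otimes\psi)=\omega^{\theta(x)+\frac12\kappa_s(x)+\frac12[e(x),\,v(x)+v(x+s)]}\,|x+s\rangle\otimes w(e(x))\psi .$$

By (∗), on each coset of some subspace of bounded codimension, $e$ is constant and the exponent has degree at most two. The indicator of such a coset is a bounded sum of characters. So $\Gamma^*C\Gamma$ is a bounded sum of gates (5.9) with $M=0$. Consequently, $\Gamma^*U$ has an approximating family consisting of such gates.

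**Step 3: the cubic phase.** Take a model $\tau$ of this last family. Every $S_a-1$ now vanishes on $J$, so $\tau$ is negligible on $V\times J\times V$. After projecting, $\tau$ descends to a symmetric trilinear form on $\mathsf X$.

Apply (5.4) and Lemma 5.3(1) once more. For a dense set of $b$, the operator $B_{\Gamma^*U}(b)$ correlates with a gate $C$ of the form (5.9) with $M=0$, in which the polar form of $\theta$ differs from $\tau(s,\cdot,\cdot)$ by bounded rank.

There is a cubic phase $D$ for which $D(x+s)/D(x)$ equals $\omega^{\tau(s,x,x)/2}$ times a constant and a character of $x$. For $p\ge5$, take $D(x)=\omega^{\tau(x,x,x)/6}$. For $p=3$, put $\vartheta(\xi)=e^{-2\pi i\xi/9}$ for $\xi\in\{0,1,2\}$. Viewed as a function on $\mathbb F_3$, it satisfies $\vartheta(\xi+1)/\vartheta(\xi)=e^{-2\pi i/9}\omega^{\xi(\xi-1)/2}$. In this case, take
$$D(x)=\omega^{\sum_{i<j<k}\tau_{ijk}x_ix_jx_k+\frac12\sum_{i\ne j}\tau_{iij}x_i^2x_j}\prod_i\vartheta(x_i)^{\tau_{iii}},$$
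with the exponents $\tau_{iii}$ represented in $\{0,1,2\}$. The required identity holds when $s$ is a basis vector, and follows for all $s$ by telescoping.

Regard $D$ as a diagonal gate. Then $D^*CD$ is a Clifford gate whose symplectic part is within bounded rank of the identity. By Lemma 2.4, it is a bounded sum of Weyl operators. Lemma 5.4 now shows that $D^*\Gamma^*U$ correlates with a Clifford gate $C_2$. Since $\Gamma D=\Gamma_{D,\nu}$, restoring $C_1$ proves (1). ∎

*Proof of (2) and (3).* Put $\Gamma=\Gamma_{D,\nu}$. The conjugate by $\Gamma$ of $X^sZ^b\otimes w(t)$ sends $|x\rangle\otimes\psi$ to
$$\frac{D(x+s)}{D(x)}\,\omega^{b\cdot x+\frac12[v(x+s)+v(x),\,t]-\frac12\kappa_s(x)}\,|x+s\rangle\otimes w\big(v(x+s)-v(x)+t\big)\psi .$$
This is a Clifford gate times the diagonal gate $\omega^{-\kappa_s/2}$. It lies in $\mathcal C^{(3)}$, which proves (3).

Suppose that the defect is bounded and that $U'=C_1^*UC_2^*$ correlates with $\Gamma$. By (∗), $B_\Gamma(a)$ is a bounded sum of Clifford gates for all $a$ in a subspace of bounded codimension. Lemma 2.3, applied to this subspace, shows that $B_{U'}(a)$ correlates with $B_\Gamma(a)$ for a dense subset of it.

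Thus $B_{U'}(a)$ correlates with a Clifford gate for a dense set of $a$, and the same is true for $U$. Lemma 2.3 and Fact 2.2 give $\|U\|_{Q^4}\gtrsim1$. ∎

## Appendix A. Omitted Proofs

### A.1. Proof of Lemma 5.4

If $\|U\|_{Q^3}\gtrsim1$, then Fact 2.2 and Parseval's identity give the first hypothesis. So suppose that $B_a$ correlates with $w(\varphi(a))$ on a dense set.

By Lemma 5.3(1) and Parseval's identity, the map $(a,a')\mapsto(a-a',\varphi(a)-\varphi(a'))$ takes only $O(|V|)$ values on a dense set of pairs. Cauchy–Schwarz and Fact 2.5(1) show that $\varphi$ agrees with an affine map on a dense set. Let $\sigma$ be its linear part. Another application of Lemma 5.3(1) gives
$$\mathbb E_a\psi(a)\gtrsim1,\qquad\psi(a):=|\langle B_a,w(\sigma a)\rangle|^2 .$$
The $B_a$ are orthonormal, so $\psi$ sums to at most one on each fiber of $\sigma$. Hence $\ker\sigma$ has bounded dimension.

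The operators $\pi(a)Y=w(\sigma a)Yw(a)^*$ form a projective representation with commutator form $[\sigma a,\sigma b]-[a,b]$. Moreover, $\psi(a)=|\langle U,\pi(a)U\rangle|^2$. Let the commutator form have rank $2r$, and choose a complement to its radical. On that complement, $\pi$ is a multiple of the $p^r$-dimensional Weyl representation, by the Stone–von Neumann theorem.

Orthogonality of Weyl operators bounds the average of $|\langle Y,\pi(a)Y'\rangle|^2$ over the complement by $p^{-r}$, for all unit vectors $Y,Y'$. Averaging over its cosets gives $\mathbb E\psi\le p^{-r}$. Thus $r$ is bounded.

It follows that $\sigma$ is an injective isometry on a subspace $V'$ of bounded codimension. By Witt's theorem, it agrees there with $S_C$ for some Clifford gate $C$. The function $\psi$ is positive definite, being a diagonal matrix coefficient of $\pi\otimes\bar\pi$. Its average over $V'$ is therefore at least its average over $V$, and
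$$\|C^*U\|_{Q^2}^4=\mathbb E_a|\langle B_a,w(S_Ca)\rangle|^2\gtrsim1 .$$
By Fact 2.2 and Parseval's identity, $C^*U$ correlates with a Weyl operator. ∎

### A.2. Proof of Lemma 5.5

Fix $r$ and put $\alpha_r=2^{-r-2}\alpha$. Let $Z_r$ be the set of points of $Z$ for which the conclusion fails in codimension $r$. It suffices to show that $Z_r$ has density below $\alpha_r$ when $c(\alpha,r,p)$ is small enough.

Suppose otherwise. Start from $V$, and pass to an affine subspace of relative codimension at most $r$ whenever this raises the density of $Z_r$ by a factor greater than $1+p^{-r}/2$. The process stops at an affine subspace $H$ whose codimension is bounded in terms of $\alpha,r,p$.

Let $d\ge\alpha_r$ be the density of $Z_r$ in $H$. On every affine subspace of $H$ with relative codimension at most $r$, the density is at most $(1+p^{-r}/2)d$. Averaging over parallel subspaces shows that it is also at least $d/2$. For $z\in Z_r\cap H$ and every $V'$ of codimension $r$, we conclude that
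$$|Z\cap(z+V')|\ge\tfrac12\alpha_r\,p^{-r}|H| .$$
This contradicts $z\in Z_r$ when $c(\alpha,r,p)$ is sufficiently small. ∎
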